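\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sat}{\operatorname{sat}^*}

\title{\Large\textbf{A SHORT PROOF OF THE LINEAR SATURATION BOUND\\ FOR SUMS OF POSETS AND ANTICHAINS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is saturated for a finite poset $\cP$ if it is maximal among the families with no induced copy of $\cP$. Let $\cP_1*\cA_k*\cP_2$ be the poset in which an antichain of size $k\geq2$ lies below all of $\cP_1$ and above all of $\cP_2$. Ivan and Jaffe proved that every family saturated for this poset has at least $\frac{n+1}{9}$ members.

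We give a short, self-contained proof of their theorem by looking at the boundary of a single down-set. The proof yields the bound $\frac{n+1}{2}$, and one further count raises this to $n+1$. No larger bound holds for all such posets, as the diamond shows.
\end{abstract}

\section{Introduction}

A family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ contains an \textit{induced copy} of a finite poset $\cP$ if some subfamily of $\cF$, ordered by inclusion, is isomorphic to $\cP$. The family is $\cP$-\textit{saturated} if it contains no such copy, while $\cF\cup\{X\}$ contains one for every subset $X$ of $[n]$ outside $\cF$. We write $\sat(n,\cP)$ for the least size of a $\cP$-saturated family.

This parameter was defined by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} conjectured that it is always either bounded or at least $n+1$. Freschi, Piga, Sharifzadeh and Treglown \cite{freschi} showed that in the unbounded case it is $\Omega(\sqrt n)$, and very recently Ivan and Jaffe \cite{false} refuted the conjecture with a five-point poset for which $\sqrt n$ is the correct order. A linear lower bound must therefore use the structure of the poset at hand.

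One structure that suffices is an antichain occurring as a summand. The \textit{linear sum} $\cP*\mathcal Q$ is the disjoint union of $\cP$ and $\mathcal Q$, with every point of $\cP$ declared greater than every point of $\mathcal Q$. Let $\cA_k$ be the antichain on $k$ points, so that $\cA_1*\cA_2*\cA_1$ is the diamond. Ivan and Jaffe proved the lower bound $\frac{n+1}{5}$ for the diamond \cite{diamond}, and then showed \cite{sums} that
\[
\sat(n,\cP_1*\cA_k*\cP_2)\geq\frac{n+1}{9}
\]
for all finite posets $\cP_1,\cP_2$ and all $k\geq2$. Their proof consists of a reduction taken from \cite{gluing}, seven structural lemmas, and an inductive result on pairs of set systems adapted from \cite{diamond}. The bound $n+1$ is known in two special cases. When $\cP_1$ or $\cP_2$ is empty it is an observation of Janzer, recorded in \cite[Section 7]{sums} (see also \cite{freschi,liu} for $k=2$), and for the diamond it is the main result of a later paper of Ivan and Jaffe \cite{exact}.

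Here we derive the theorem of \cite{sums} from three short lemmas, with no appeal to outside results. The same lemmas also give $\sat(n,\cP_1*\cA_k*\cP_2)\geq n+1$, which to our knowledge is new in this generality.

We work with the down-set of all sets lying below a copy of $\cP_1$ in the saturated family. Its maximal members belong to the family, and its minimal non-members are unions of sets in the family. Closely related objects appear in \cite{diamond,sums,exact}, but there some of the minimal sets are discarded in order to form an antichain with the maximal ones, and the argument then has to keep track of the sizes of the sets involved. The main simplification is to keep \textit{all} the minimal non-members. The size estimates and the induction then become unnecessary. Working with unions and intersections of antichains also removes the need for the reduction from \cite{gluing}.

Two ideas come directly from the earlier work. The extremal argument in Lemma~\ref{lem:pairs} is the one used for the diamond in \cite{minimal,diamond}; the version in \cite[Section 3]{sums} has an additional alternative in its conclusion, which we remove. The blocks, their representatives and the triangular count in Lemma~\ref{lem:count} appear in complementary form in \cite[Section 3]{exact}, which develops \cite[Lemma 6]{diamond}. In \cite{exact} they are used within an induction and under a size hypothesis.

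In Section 2 we define the down-set and describe its boundary. Section 3 contains the two lemmas that produce sets of the family. In Section 4 we read off the bound $\frac{n+1}{2}$, which completes the proof of the theorem of \cite{sums}, and then sharpen it to $n+1$. Section 5 discusses sharpness and multipartite posets.

From now on all copies are induced and all sets are subsets of $[n]$. We abbreviate $X\cup\{i\}$ to $X+i$ and $X\setminus\{i\}$ to $X-i$. The words `maximal' and `minimal' refer to inclusion. A \textit{down-set} is a family closed under taking subsets, and an \textit{up-set} is one closed under taking supersets.

\section{The setup}

Fix finite posets $\cP_1$ and $\cP_2$, possibly empty, an integer $k\geq2$, and a $\cP_1*\cA_k*\cP_2$-saturated family $\cF$. Define
\begin{align*}
\cD&=\{X:\text{the family }\{Z\in\cF:Z\supseteq X\}\text{ contains a copy of }\cP_1\},\\
\cU&=\{X:\text{the family }\{Z\in\cF:Z\subseteq X\}\text{ contains a copy of }\cP_2\}.
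\end{align*}
Then $\cD$ is a down-set and $\cU$ is an up-set. (Every family contains a copy of the empty poset.)

Call an antichain $\cT$ of $k$ sets \textit{framed} if $\bigcap\cT\in\cU$ and $\bigcup\cT\in\cD$. As $k\geq2$, each member of $\cT$ lies strictly between $\bigcap\cT$ and $\bigcup\cT$. A framed antichain in $\cF$ would therefore extend to a copy of $\cP_1*\cA_k*\cP_2$ in $\cF$, and so
\begin{equation}\label{eq:free}
\cF\text{ contains no framed antichain.}
\end{equation}

For each $X\notin\cF$, fix a copy of $\cP_1*\cA_k*\cP_2$ in $\cF\cup\{X\}$, and let $\cT_X$ be its $\cA_k$ part. The copy must use $X$. We call $X$ \textit{high}, \textit{middle} or \textit{low} according as it lies in the $\cP_1$, $\cA_k$ or $\cP_2$ part.
\begin{itemize}
\item If $X$ is high, then $\cT_X\subseteq\cF$, $\bigcap\cT_X\in\cU$ and $\bigcup\cT_X\subseteq X$. By \eqref{eq:free} we have $\bigcup\cT_X\notin\cD$, so $X\in\cU\setminus\cD$.
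\item If $X$ is middle, then $X\in\cT_X$ and $\cT_X$ is framed, so $X\in\cU\cap\cD$.
\item If $X$ is low, then $\cT_X\subseteq\cF$, $\bigcup\cT_X\in\cD$ and $X\subseteq\bigcap\cT_X$. By \eqref{eq:free} we have $\bigcap\cT_X\notin\cU$, so $X\in\cD\setminus\cU$.
\end{itemize}

If $\cD$ is empty, then every set outside $\cF$ is high, and so has at least two elements. In that case $\cF$ contains $\emptyset$ and all the singletons, whence $|\cF|\geq n+1$. We therefore assume that $\cD$ is non-empty. Let $\cN$ be the family of maximal members of $\cD$, and let $\cL$ be the family of minimal sets outside $\cD$.

\begin{lemma}\label{lem:boundary}
Every member of $\cN$ belongs to $\cF$, as does every minimal member of $\cU$. Every member of $\cL$ is a union of members of $\cF$.
\end{lemma}
\begin{proof}
A set $X\in\cD\setminus\cF$ is middle or low, so $X\subsetneq\bigcup\cT_X\in\cD$ and $X$ is not maximal in $\cD$. In the same way, a set $X\in\cU\setminus\cF$ satisfies $X\supsetneq\bigcap\cT_X\in\cU$. Finally, a set $L\in\cL\setminus\cF$ is high, so $\bigcup\cT_L$ is a subset of $L$ outside $\cD$. By minimality, $L=\bigcup\cT_L$.
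\end{proof}

Let $\cG=\{Z\in\cF:Z\subseteq L\text{ for some }L\in\cL\}$. This family has the following property:
\begin{equation}\label{eq:witness}
\text{if }X\in\cD\text{ and }X+j\notin\cD,\text{ then }Z\setminus X=\{j\}\text{ for some }Z\in\cG.
\end{equation}
Indeed, $X+j$ contains some $L\in\cL$, and $j\in L$ because $X\in\cD$. Lemma~\ref{lem:boundary} then gives $Z\in\cF$ with $j\in Z\subseteq L$.

Lastly, let $W=\bigcap\cN$. A set $X$ lies in $\cD$ if and only if $X\cup W$ does. In particular, the members of $\cL$, and hence those of $\cG$, are disjoint from $W$.

\section{Preliminary lemmas}

The first lemma of this section accounts for the points of $W$, and the second for the remaining points.

\begin{lemma}\label{lem:pairs}
For every $i\in W$ there is a set $Y\in\cF$ such that $i\in Y$ and $Y-i\in\cF$.
\end{lemma}
\begin{proof}
Suppose that this fails for $i$. Then $Y-i$ is middle or low whenever $i\in Y\in\cF\cap\cD$.

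This applies to any $N\in\cN$, by Lemma~\ref{lem:boundary}. If $N-i$ were low, then $(\bigcup\cT_{N-i})+i$ would be a member of $\cD$ containing $N$, and hence equal to $N$. The whole antichain $\cT_{N-i}$ would then lie between $N-i$ and $N$, which is impossible as $k\geq2$. Thus $N-i$ is middle, and in particular $N-i\in\cU$.

We may therefore choose a minimal set $Y\in\cF\cap\cD$ such that $i\in Y$ and $Y-i\in\cU$. The set $Y-i$ is middle, so it belongs to the framed antichain $\cT=\cT_{Y-i}$. If we replace $Y-i$ by $Y$ in $\cT$, the intersection stays in $\cU$, and the union stays in $\cD$ because $i\in W$. By \eqref{eq:free}, $Y$ must be comparable to some $T\in\cT\setminus\{Y-i\}$. As $T$ is incomparable to $Y-i$, this forces $i\in T\subsetneq Y$. But $T\in\cF\cap\cD$, and $T-i\in\cU$ because $T-i\supseteq\bigcap\cT$. This contradicts the choice of $Y$.
\end{proof}

\begin{lemma}\label{lem:count}
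We have $|\cN|+|\cG|\geq n-|W|+1$.
\end{lemma}
\begin{proof}
As $\cN$ is non-empty, we may assume that $W\neq[n]$. Call a set \textit{closed} if it is $[n]$ or an intersection of members of $\cN$. Take a longest chain of closed sets
\[
W=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_m=[n],
\]
and define the blocks $B_s=C_s\setminus C_{s-1}$ for $s\in[m]$. No closed set lies strictly between $C_{s-1}$ and $C_s$, so by considering $N\cap C_s$ we see that
\begin{equation}\label{eq:block}
\text{if }N\in\cN\text{ contains }C_{s-1}\text{ and meets }B_s,\text{ then }N\text{ contains }C_s.
\end{equation}
Since $C_{s-1}$ is closed, some $N_s\in\cN$ contains $C_{s-1}$ but not $C_s$, and by \eqref{eq:block} it is disjoint from $B_s$. The sets $N_1,\dots,N_m$ are distinct, so $|\cN|\geq m$.

Pick a point $a_s\in B_s$ for each $s<m$, and let $A=\{a_1,\dots,a_{m-1}\}$. For $s\in[m]$ put
\[
X_s=(N_s\setminus C_{s-1})\cup\{a_1,\dots,a_{s-1}\}.
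\]
This is a subset of $N_s$, so $X_s\in\cD$. On the other hand, $X_s+j\notin\cD$ for every $j\in B_s$. Indeed, suppose that $X_s+j\subseteq N\in\cN$. Starting from $C_0\subseteq N$ and applying \eqref{eq:block} with the points $a_1,\dots,a_{s-1},j$ in turn, we get $C_s\subseteq N$. Hence $N\supseteq N_s+j$, contrary to the maximality of $N_s$.

By \eqref{eq:witness}, for each $j\in B_s$ there is a set $Z_j\in\cG$ with $Z_j\setminus X_s=\{j\}$. Since $X_s\cap C_s\subseteq A$, we have $j\in Z_j\cap C_s\subseteq A+j$. So if $j\in B_s\setminus A$ and $j'\in B_{s'}\setminus A$ are distinct points with $s'\leq s$, then $j'$ lies in $Z_{j'}$ but not in $Z_j$. The sets $Z_j$ with $j\notin W\cup A$ are therefore distinct, and $|\cG|\geq n-|W|-(m-1)$.
\end{proof}

\section{Proof of the main result}

Let $\cF'=\{Z\setminus W:Z\in\cF\}$. We can pass from $\cF$ to $\cF'$ by deleting the points of $W$ from all sets, one point at a time. When $i$ is deleted, the images of the sets $Y$ and $Y-i$ from Lemma~\ref{lem:pairs}, which were distinct until then, become equal. Hence
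\begin{equation}\label{eq:trace}
|\cF|\geq|\cF'|+|W|.
\end{equation}
The family $\cF'$ contains both $\cG$ and $\cN'=\{N\setminus W:N\in\cN\}$, and $|\cN'|=|\cN|$. Lemma~\ref{lem:count} thus gives $2|\cF'|\geq n-|W|+1$, and so by \eqref{eq:trace}
\[
|\cF|\geq\frac{n+1}{2}.
\]
This proves the theorem of \cite{sums}.

The factor $2$ was lost only because $\cN'$ and $\cG$ may overlap. When they do, there is a direct count, which uses the same kinds of sets as the size estimates in \cite[Section 4]{sums}.

\begin{theorem}\label{thm:main}
Let $\cP_1$ and $\cP_2$ be finite posets, possibly empty, and let $k\geq2$ and $n\geq1$. Every $\cP_1*\cA_k*\cP_2$-saturated family $\cF$ of subsets of $[n]$ satisfies $|\cF|\geq n+1$.
\end{theorem}
\begin{proof}
The case where $\cD$ is empty was settled in Section 2. By \eqref{eq:trace} it is enough to show that $|\cF'|\geq n-|W|+1$, and this follows from Lemma~\ref{lem:count} if $\cN'$ and $\cG$ are disjoint.

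Otherwise $N\setminus W\subseteq L$ for some $N\in\cN$ and $L\in\cL$. As $L\notin\cD$, there is a point $x\in L\setminus N$. The set $N+x$ is outside $\cD$, and hence so is $(N\setminus W)+x$. By the minimality of $L$, we get $L=(N\setminus W)+x$. We now list members of $\cF'$ of three kinds.
\begin{itemize}
\item For each $i\in L$, the set $L-i$ lies in a member of $\cN$, which cannot contain $i$. Removing $W$ gives $M_i\in\cN'$ with $L\setminus M_i=\{i\}$. For $i=x$ we choose $M_x=N\setminus W$.
\item For each $j\notin L\cup W$ we have $j\notin N$, so \eqref{eq:witness} gives $G_j\in\cG$ with $G_j\setminus N=\{j\}$. As $G_j$ avoids $W$, it satisfies $G_j\setminus L=\{j\}$. Also $x\notin G_j$.
\item There is a set $R\in\cG$ with $R\subseteq L$ and $|L\setminus R|\neq1$. If $L\in\cF$, take $R=L$. If not, then $L$ is high, and we take $R$ to be a minimal member of $\cU$ contained in $\bigcap\cT_L$. Then $R\in\cF$ by Lemma~\ref{lem:boundary}, and $R\subsetneq T\subsetneq L$ for any $T\in\cT_L$.
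\end{itemize}
The sets $M_i$ and $R$ have pairwise different intersections with $L$. The sets $G_j$ differ from one another outside $L$. They differ from $M_x$ and $R$, which are subsets of $L$, and from the other sets $M_i$, which contain $x$. Hence all the listed sets are distinct, and
\[
|\cF'|\geq|L|+(n-|L|-|W|)+1=n-|W|+1.\qedhere
\]
\end{proof}

\section{Further remarks}

Theorem~\ref{thm:main} is sharp when $k=2$ and each of $\cP_1$ and $\cP_2$ has at most one point. In these cases a maximal chain is saturated: a set outside the chain is incomparable to the member of the same size, and both lie strictly between $\emptyset$ and $[n]$. In particular, we recover the result of \cite{exact} that the diamond has saturation number exactly $n+1$.

A complete multipartite poset is a linear sum of antichains. Unless it is a chain, Theorem~\ref{thm:main} shows that its saturation number is at least $n+1$. The matching upper bound $O(n)$ is a separate construction, given in \cite[Section 6]{sums}, which we have not revisited.

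Finally, the proof of Lemma~\ref{lem:count} uses nothing about $\cG$ except \eqref{eq:witness}, and so applies to any non-empty down-set and any family with that property. With $\cL$ in place of $\cG$, it gives the known fact that a monotone Boolean function with $r$ relevant variables has at least $r+1$ maximal zeros and minimal ones in total (see \cite[Lemma 1]{lozin}).

\end{document}
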